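\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[A short proof for the degenerate lake equations]
{A short proof of classical well-posedness and of the inviscid limit
for the degenerate lake equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Al Taki and Lacave proved that the lake equations with depth vanishing at the
shore have global classical solutions, and that these are limits of viscous
solutions. Their proof uses a decomposition of the Green function, a boundary
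parametrix, and the Schauder theory of degenerate elliptic operators. We prove
their three theorems without any of these. The degeneracy is handled by one
integration by parts, applied to the derivative of the stream function along
the shore. The proof also removes the assumption that the initial vorticity
has compact support.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded, simply connected $C^3$ domain. As in
\cite{AL}, the depth is
\[
b=c\,\vp^\alpha,\qquad \alpha\ge0,\qquad c,\vp\in C^3(\Ob),
\]
where $c>0$ on $\Ob$, $\vp>0$ in $\Omega$, and $\vp=0$, $\nabla\vp\ne0$ on
$\partial\Omega$. We write $v^\perp=(-v_2,v_1)$,
$\curl v=\partial_1v_2-\partial_2v_1$, $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$, and
\[
\tau=\nabla^\perp\vp,\qquad \partial_\tau=\tau\cdot\nabla .
\]
Constants $C$ depend only on $\Omega,c,\vp,\alpha$ and on their subscripts.
In particular, a plain $C$ never depends on $p$.

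The lake equations and their vorticity form are
\begin{gather}
\partial_tu+u\cdot\nabla u+\nabla q=0,\qquad \dv(bu)=0,\qquad
bu\cdot n|_{\partial\Omega}=0, \label{lake}\\
\partial_t\omega+u\cdot\nabla\omega=0,\qquad \curl u=b\omega,\qquad
\dv(bu)=0,\qquad bu\cdot n|_{\partial\Omega}=0. \label{vort}
\end{gather}
The velocity with curl $f$ is $Kf:=b^{-1}\nabla^\perp\psi$, where
\begin{equation}\label{ell}
\dv(b^{-1}\nabla\psi)=f\ \text{ in }\mathcal D'(\Omega),\qquad
\psi\in X_b:=\{\psi\in H^1_0(\Omega):\ b^{-1/2}\nabla\psi\in L^2\}.
\end{equation}

\subsection{Results}

\begin{thm}\label{A}
For $f\in L^\infty(\Omega)$, problem \eqref{ell} has a unique solution. The
field $u=Kf$ is continuous on $\Ob$ and tangent to $\partial\Omega$, and
\begin{align}
\|u\|_\infty+p^{-1}\|\nabla u\|_p&\le C\|f\|_\infty &&(2\le p<\infty),\label{A1}\\
|u(x)-u(y)|&\le C\|f\|_\infty|x-y|\bigl(1+\bigl|\ln|x-y|\bigr|\bigr)
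&&(x,y\in\Omega).\label{A2}
\end{align}
If $0<\gamma<1$ and
$N_\gamma(f):=\|f\|_{C^\gamma(\Ob)}+\|\partial_\tau f\|_\infty$ is finite, then
\begin{align}
\|u\|_{C^{1,\gamma}(\Ob)}&\le C_\gamma N_\gamma(f),\label{A3}\\
\|\nabla u\|_\infty&\le C_\gamma(1+\|f\|_\infty)\ln\bigl(2+N_\gamma(f)\bigr).\label{A4}
\end{align}
\end{thm}

Note that $N_\gamma(f)\le C(\|f\|_\infty+\|\nabla f\|_\infty)$. So for
$f\in C^1(\Ob)$ with $\|f\|_\infty\le M$ we get
$\|u\|_{C^{1,\gamma}(\Ob)}\le C_\gamma\|f\|_{C^1(\Ob)}$ for every $\gamma<1$, and
$\|\nabla u\|_\infty\le C_M\ln(2+\|\nabla f\|_\infty)$. The dependence on
$\gamma$, which is not displayed in \cite{AL}, is necessary even for $b\equiv1$.

\begin{thm}\label{B}
Let $\omega_0\in C^1(\Ob)$. In the class $C^1([0,\infty)\times\Ob)$ there is a
unique solution $(u,\omega)$ of \eqref{vort} with $\omega(0)=\omega_0$, and $u$
is the unique solution of \eqref{lake} with $\curl u(0)=b\omega_0$. If
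$\omega_0\in C^1_c(\Omega)$, then for each $T$ the set
$\supp\omega(t)=\supp\curl u(t)$ stays at distance at least $\delta_T>0$ from
$\partial\Omega$ for $0\le t\le T$.
\end{thm}

For the viscous problem, let $(\cdot,\cdot)$ and $\|\cdot\|$ be the scalar
product and norm of $L^2_b=L^2(\Omega,b\,dx)$, and put
\[
H^1_b=\{v:\ v,\nabla v\in L^2_b\},\quad
H_b=\{v\in L^2_b:\ \dv(bv)=0,\ bv\cdot n|_{\partial\Omega}=0\},\quad
V_b=H_b\cap H^1_b .
\]
Let $D$ be the symmetric gradient and $\eta_\mu\ge0$ a bounded friction
coefficient. Set
\[
Q(v,v')=2(Dv,Dv')+2(\dv v,\dv v')+\int_{\partial\Omega}\eta_\mu\,b\,v\cdot v'\,ds,
\]
where the last term is absent if $\alpha>0$. A \emph{weak solution} with
viscosity $\mu>0$ and datum $u_0^\mu\in L^2_b$ is a field
$u^\mu\in L^\infty(0,T;H_b)\cap L^2(0,T;V_b)$, weakly continuous in $H_b$, such
that for all $v\in V_b$
\begin{equation}\label{weak}
\frac{d}{dt}(u^\mu,v)+(u^\mu\cdot\nabla u^\mu,v)+\mu Q(u^\mu,v)=0
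\ \text{ in }\mathcal D'(0,T),\qquad (u^\mu(0),v)=(u^\mu_0,v).
\end{equation}
The \emph{energy inequality} is
\begin{equation}\label{EI}
\|u^\mu(t)\|^2+2\mu\int_0^tQ(u^\mu,u^\mu)\,ds\le\|u_0^\mu\|^2\qquad(0\le t\le T).
\end{equation}

\begin{thm}\label{C}
Let $u$ be as in Theorem~\ref{B}, let $0\le\beta<1$, and let
$0\le\eta_\mu\le\eta\mu^{-\beta}$. Every weak solution satisfying \eqref{EI} obeys
\[
\sup_{0\le t\le T}\|u^\mu(t)-u(t)\|\le
C_{T,\eta,\omega_0}\bigl(\mu^{(1-\beta)/2}+\|u_0^\mu-u(0)\|\bigr).
\]
\end{thm}

In \cite{AL} this is stated for $\alpha<1/2$, $\curl u(0)\in C^1_c(\Omega)$, and
the unique weak solution of \cite{LS,AT}. That solution satisfies \eqref{EI}.
This fact is already used in \cite{AL}, where $u^\mu-u$ is taken as a test
function. We check it in Lemma~\ref{galerkin} for completeness.

\subsection{Previous work}

For depth bounded below, global well-posedness is due to Levermore, Oliver and
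Titi \cite{LOT}. For vanishing depth, Bresch and M\'etivier \cite{BM} proved
\eqref{A1} for smooth lakes and deduced well-posedness for bounded vorticity.
Rough lakes are treated in \cite{LNP}, and \cite{JNW} is an earlier study of
the inviscid limit.

Al Taki and Lacave \cite[Theorems 2.1--2.3]{AL} proved Theorems \ref{A},
\ref{B} and \ref{C} under some restrictions. They obtain \eqref{A3} and
\eqref{A4} for $f\in C^1(\Ob)$, their \eqref{A4} holds only on compact subsets
of $\Omega$, and their $\omega_0$ has compact support. Theirs is the only proof
of these theorems that I know. Its elliptic part has three layers.
\begin{enumerate}
\item Estimate \eqref{A1} is quoted from \cite{BM}. There it comes from a
bootstrap in the normal variable, the H\"older theory of Bolley, Camus and
M\'etivier \cite{BCM}, and a parametrix built from the fundamental solution of
a degenerate model operator.
\item Near the shore, \eqref{A3} comes from the degenerate Schauder theorem of
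Goulaouic and Shimakura \cite{GS}. Estimate \eqref{A2} comes from that theorem
and the kernel bounds of \cite{BM}.
\item In the interior, \eqref{A2} and \eqref{A4} come from a decomposition of the
Green function of \eqref{ell}, which uses a Riemann map and extends \cite{DV}.
\end{enumerate}
There are also recent general theories for weights that are powers of the
distance: Schauder estimates by blow-up and Liouville theorems \cite{STV,TTV},
and weighted $L^p$ estimates \cite{DP,DR}. We use none of these results.

\subsection{What is new}

The main contribution is a proof of Theorem~\ref{A} that replaces all three
layers by Lemma~\ref{key} and uses no regularity theorem for degenerate equations.

The field $\tau$ is divergence free, tangent to the shore, and annihilates
$\vp^\alpha$. So $\partial_\tau\psi$ solves a Dirichlet problem of the same type
as $\psi$. Lemma~\ref{key} estimates it by an integration by parts, with a
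constant linear in $p$. In two dimensions the divergence, the curl and one
directional derivative of a field determine its gradient, and this gives
\eqref{A1}. Applying the resulting $L^p$ estimate to $\partial_\tau\psi$ gives
\eqref{A3}. The logarithmic estimates \eqref{A2} and \eqref{A4} follow by
choosing $p$.

The proof gives two improvements on \cite{AL}. Estimate \eqref{A4} holds up to
the shore, and only the tangential derivative of $f$ has to be bounded. The
second point matters because $b\omega$ need not be Lipschitz when
$0<\alpha<1$. Together they remove the support assumption on $\omega_0$.

The individual devices have precedents. Testing with $|w|^{p-2}w$ times a power
of the distance, combined with Hardy's inequality and scaled interior
estimates, is the method of Krylov \cite{Kr}; see also \cite{DR}. Division by
the one-dimensional solution appears in \cite{BM} and, for regularized weights,
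in \cite{STV}. Division by the square root of the weight is the substitution
behind \cite{DV}. Tangential differentiation is Nirenberg's classical method,
and \eqref{A4} is an inequality of Beale--Kato--Majda type \cite{BKM}.
Sections \ref{secB} and \ref{secC} are compact versions of the standard
transport and energy arguments, which \cite{AL} also uses.

\section{Classical tools}

Let $d=\dist(\cdot,\partial\Omega)$. Our hypotheses give
$C^{-1}d\le\vp\le Cd$ and $|\nabla\vp|^2+\vp\ge C^{-1}$ on $\Ob$.

The proof of Theorem~\ref{A} uses the Sobolev and Morrey embeddings and the
interior Schauder estimate for $\Delta$. It uses the solvability of uniformly
elliptic Dirichlet problems in $W^{2,p}$ \cite[Theorem 9.15]{GT}, but not the
accompanying estimate. Finally, it uses the Calder\'on--Zygmund inequality
\cite[Chapters II--III]{St}: for the Newtonian kernel $\Gamma$ and $p\ge2$,
\[
\|\nabla^2(\Gamma*g)\|_{L^p(\R^2)}\le Cp\|g\|_{L^p(\R^2)} .
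\]
This has two standard consequences. First, since
$\Delta v=\nabla\dv v+\nabla^\perp\curl v$,
\begin{equation}\label{CZ1}
\|\nabla v\|_p\le Cp\,(\|\dv v\|_p+\|\curl v\|_p)\qquad
\text{for }v\in W_0^{1,p}(\Omega;\R^2).
\end{equation}
Second, if $\Delta z=\dv G+g$ in a disc $B_{2r}$, then on the concentric disc $B_r$
\begin{equation}\label{CZ2}
\|\nabla z\|_{L^p(B_r)}\le C\bigl(p\|G\|_{L^p(B_{2r})}+r\|g\|_{L^p(B_{2r})}
+r^{-1}\|z\|_{L^p(B_{2r})}\bigr).
\end{equation}
To see this, scale to $r=1$ and extend $G$ and $g$ by zero. By the
Calder\'on--Zygmund and Young inequalities, $z_1=\dv(\Gamma*G)+\Gamma*g$ has
$W^{1,p}(B_2)$ norm at most $C(p\|G\|_{L^p}+\|g\|_{L^p})$. The difference
$z-z_1$ is harmonic, so its gradient on $B_1$ is bounded by its $L^1(B_2)$ norm
times a constant.

\section{The key lemma}

\begin{lem}\label{key}
Let $0<\eps\le1$, $a=(\vp+\eps)^\alpha$ and $2\le p<\infty$. If
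$\chi\in W^{1,p}_0(\Omega)$ and $F\in L^p(\Omega;\R^2)$ satisfy
$\dv(a^{-1}\nabla\chi)=\dv F$, then
\[
\Bigl\|\frac{\chi}{a\vp}\Bigr\|_p+\Bigl\|\frac{\nabla\chi}{a}\Bigr\|_p\le CpM,
\qquad\text{where } M:=\|F\|_p+\Bigl\|\frac\chi a\Bigr\|_p ,
\]
and $C$ is independent of $\eps$ and $p$.
\end{lem}

\begin{proof}
We may assume $0\not\equiv\chi\in C_c^\infty(\Omega)$. Indeed, if
$\chi_j\to\chi$ in $W_0^{1,p}$, then $\chi_j$ satisfies the equation with
$F_j=F+a^{-1}\nabla(\chi_j-\chi)$, and $F_j\to F$ in $L^p$. Put
$V=a^{-1}\nabla\chi$.

\emph{Step 1: the bound for $\chi/(a\vp)$.}
Let $m(t)=(t+\eps)^{-\alpha}\int_0^t(s+\eps)^\alpha ds$. Then
$0\le m\le(t+\eps)/(\alpha+1)$ and $m'=1-\alpha m/(t+\eps)$, so
\[
\frac1{\alpha+1}\le m'(t)\le1,\qquad \frac t{\alpha+1}\le m(t)\le t .
\]
Hence $k(t)=((p-1)t+m(t))/p$ satisfies $0\le k(t)\le t$ and $k'\le1$. Below,
$m$, $k$ and $k'$ are evaluated at $\vp$. Define $w$ by $\chi=amw$. Since
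$\nabla(am)=a\nabla\vp$,
\[
V=w\nabla\vp+m\nabla w .
\]
As $|w|$ is comparable to $|\chi|/(a\vp)$, we normalize $\|w\|_p=1$ and must show
that $pM\ge C^{-1}$. Put
\[
A^2=\int\vp^2|w|^{p-2}|\nabla w|^2,\qquad\text{and note that}\qquad
\int\vp|w|^p\le\|\vp w\|_p\le CM .
\]

We test the equation with $\zeta=\vp|w|^{p-2}w\in C_c^1(\Omega)$, whose gradient is
\[
\nabla\zeta=|w|^{p-2}\bigl(w\nabla\vp+(p-1)\vp\nabla w\bigr).
\]
The two cross terms in $V\cdot\nabla\zeta$ add up to
$k\nabla\vp\cdot\nabla|w|^p$. Integrating this by parts gives
\begin{align*}
\int V\cdot\nabla\zeta
&=(p-1)\int m\vp|w|^{p-2}|\nabla w|^2
+\int\bigl((1-k')|\nabla\vp|^2-k\Delta\vp\bigr)|w|^p\\
&\ge\frac{p-1}{\alpha+1}A^2-CM .
\end{align*}
On the other hand, H\"older's inequality gives
\[
\int F\cdot\nabla\zeta\le C\int|F||w|^{p-1}
+(p-1)\Bigl(\int|F|^2|w|^{p-2}\Bigr)^{1/2}A\le CM+(p-1)MA .
\]
The two integrals are equal. Thus $(pA)^2\le CpM(1+pA)$, and so
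$pA\le C(pM+\sqrt{pM})$.

It remains to use Hardy's inequality, in the form
\[
\int|\nabla\vp|^2|w|^p=-\int\vp\dv(|w|^p\nabla\vp)
\le CM+Cp\int\vp|w|^{p-1}|\nabla w|\le CM+CpA .
\]
Since $|\nabla\vp|^2+\vp\ge C^{-1}$, we obtain
$1=\int|w|^p\le C(M+pA)\le C(pM+\sqrt{pM})$. Hence $pM\ge C^{-1}$. Undoing the
normalization, we have proved $\|w\|_p\le CpM$.

\emph{Step 2: the bound for $V$.}
The function $z=\chi/\sqrt a$ satisfies
$V=a^{-1/2}\nabla z-z\nabla a^{-1/2}$. Taking the divergence gives
\[
\Delta z=\dv(\sqrt a\,F)+g,\qquad g=\chi\,\Delta a^{-1/2}-F\cdot\nabla\sqrt a .
\]
Let $x\in\Omega$ and $r=d(x)/4$. On $B_{2r}(x)$, uniformly in $\eps$, the function
$\vp$ is comparable to $r$, the weight $a$ is comparable to $a(x)$, and
$|\nabla^ja^{\pm1/2}|\le Cr^{-j}a^{\pm1/2}$ for $j=1,2$. So on this disc
\[
r|g|+r^{-1}|z|\le C\sqrt a\,(|F|+|w|),\qquad |V|\le a^{-1/2}|\nabla z|+C|w| .
\]
Now \eqref{CZ2} yields
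\[
\|V\|_{L^p(B_r(x))}\le C\bigl(p\|F\|_{L^p(B_{2r}(x))}+\|w\|_{L^p(B_{2r}(x))}\bigr).
\]
Take a Whitney cover of $\Omega$ by such discs $B_r(x)$, whose doubles have
bounded overlap, and sum the $p$-th powers. With Step 1 this gives
$\|V\|_p\le C(p\|F\|_p+\|w\|_p)\le CpM$.
\end{proof}

\section{Proof of Theorem~\ref{A}}

\subsection{Differentiating along the shore}

Let $\eps\ge0$, $a=(\vp+\eps)^\alpha$ and $\psi\in W^{2,p}_{\rm loc}(\Omega)$. Put
\[
U=a^{-1}\nabla\psi,\qquad \chi=\partial_\tau\psi=a\,\tau\cdot U,\qquad
J=(\partial_j\tau_i)_{i,j}\in C^1(\Ob).
\]
Since $\partial_\tau a=0$, direct differentiation gives
\begin{equation}\label{I1}
\partial_\tau U=\frac{\nabla\chi}{a}-J^TU,\qquad
\curl U=-\frac{\alpha\chi}{a(\vp+\eps)} .
\end{equation}
Since $\dv\tau=0$, the field $\partial_\tau U-JU-(\dv U)\tau$ has components
$\sum_j\partial_j(\tau_jU_i-\tau_iU_j)$. It is divergence free by antisymmetry.
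Therefore
\begin{equation}\label{I2}
\dv(a^{-1}\nabla\chi)=\dv F,\qquad F=(\dv U)\tau+(J+J^T)U .
\end{equation}
Every planar field $U$ satisfies
\begin{equation}\label{I3}
(\tau^\perp\cdot\nabla)U=-(\partial_\tau U)^\perp+(\dv U)\tau^\perp-(\curl U)\tau .
\end{equation}
(Both sides are linear in $\tau$, so it suffices to check $\tau=e_1,e_2$.) Thus
$\partial_\tau U$, $\dv U$ and $\curl U$ determine $\nabla U$ wherever $\tau\ne0$.
Finally, the equation $\dv((ca)^{-1}\nabla\psi)=f$ reads
\begin{equation}\label{I4}
\dv U=cf+U\cdot\nabla\ln c .
\end{equation}

\subsection{The $L^p$ estimate}

\begin{prop}\label{Lp}
Let $4\le p<\infty$ and $f\in L^p(\Omega)$. Then \eqref{ell} has a unique
solution. The field $U=\vp^{-\alpha}\nabla\psi$ belongs to
$W^{1,p}(\Omega)\subset C(\Ob)$ and satisfies
\[
\|U\|_\infty\le C\|f\|_4,\qquad \|\nabla U\|_p\le Cp\|f\|_p,\qquad
\tau\cdot U|_{\partial\Omega}=0 .
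\]
\end{prop}

\begin{proof}
\emph{Uniform estimates.} Let $0<\eps\le1$. Let $\psi\in W^{2,p}\cap W_0^{1,p}$
solve the uniformly elliptic equation $\dv((ca)^{-1}\nabla\psi)=f$, and define
$U$ and $\chi$ as above. Since $\tau$ is tangent to $\partial\Omega$, we have
$\chi\in W^{1,p}_0$. By \eqref{I2} and \eqref{I4}, Lemma~\ref{key} applies with
$M\le C(\|f\|_p+\|U\|_p)$. By \eqref{I1}, it gives
\[
\|\partial_\tau U\|_p+\|\curl U\|_p\le Cp(\|f\|_p+\|U\|_p).
\]
By \eqref{I3}, the same bound holds for $|\tau||\nabla U|$. It also holds for
$\vp|\nabla U|$: apply \eqref{CZ1} to $\vp U$, whose divergence and curl are at
most $C(|f|+|U|)$ by \eqref{I4} and \eqref{I1}. As $|\tau|+\vp\ge C^{-1}$,
\begin{equation}\label{apriori}
\|\nabla U\|_p\le Cp(\|f\|_p+\|U\|_p).
\end{equation}

We now remove the last term. Testing the equation with $\psi$ and using
Poincar\'e's inequality gives
$\|\sqrt a\,U\|_2^2\le C\|f\|_2\|aU\|_2$. Hence
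$\|\vp^{\alpha/2}U\|_2\le\|\sqrt a\,U\|_2\le C\|f\|_2$. The embedding
$W^{1,4}\subset C(\Ob)$ is compact, so Ehrling's lemma gives, for each $\delta>0$,
\[
\|U\|_\infty\le\delta\|\nabla U\|_4+C_\delta\|\vp^{\alpha/2}U\|_2 .
\]
Inserting \eqref{apriori} with exponent $4$ and taking $\delta$ small, we get
$\|U\|_\infty\le C\|f\|_4$. Then \eqref{apriori} gives
$\|\nabla U\|_p\le Cp\|f\|_p$.

\emph{Existence.} Call these solutions $\psi_\eps,U_\eps$. Along a sequence
$\eps\to0$, the fields $U_\eps$ converge to some $U$, uniformly and weakly in
$W^{1,p}$. So $\psi_\eps\to\psi$ in $C^1(\Ob)$ with $\nabla\psi=\vp^\alpha U$.
This $\psi$ lies in $X_b$ and solves \eqref{ell}, and $U$ inherits the three
stated properties.

\emph{Uniqueness.} Let $\psi\in X_b$ solve \eqref{ell} with $f=0$. For small
$\delta$, take a Lipschitz cutoff $\theta$ with $\theta=0$ on $\{d<\delta/2\}$,
$\theta=1$ on $\{d>\delta\}$, and $|\nabla\theta|\le2/\delta$. Test with
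$\theta^2\psi$ and use Poincar\'e's inequality in the strip $\{d<\delta\}$:
\[
\int\frac{\theta^2|\nabla\psi|^2}{b}\le4\int\frac{\psi^2|\nabla\theta|^2}{b}
\le\frac C{\delta^{\alpha}}\int_{\{d<\delta\}}|\nabla\psi|^2
\le C\int_{\{d<\delta\}}\frac{|\nabla\psi|^2}{b}.
\]
The right side tends to $0$ with $\delta$, so $\psi=0$.
\end{proof}

Since $u=U^\perp/c$, this proves the first assertions of Theorem~\ref{A} and
\eqref{A1}. The range $2\le p<4$ follows from $p=4$ by H\"older's inequality.

\subsection{The H\"older estimate \eqref{A3}}

Take $\eps=0$ in \eqref{I1}--\eqref{I4}, and fix $p\ge4$ with
$W^{1,p}(\Omega)\subset C^\gamma(\Ob)$. Every norm below is bounded by
$C_\gamma N_\gamma(f)$.

By Proposition~\ref{Lp}, $U\in W^{1,p}$. By \eqref{I4}, $\dv U\in C^\gamma(\Ob)$
and $\partial_\tau\dv U\in L^p$. Hence
\[
\dv F=\partial_\tau\dv U+\dv\bigl((J+J^T)U\bigr)\in L^p .
\]
The function $\chi=\vp^\alpha\tau\cdot U$ is continuous on $\Ob$ and vanishes on
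$\partial\Omega$, and $V=\vp^{-\alpha}\nabla\chi\in L^p$ by \eqref{I1}. So
$\chi\in X_b$. By \eqref{I2}, $\chi$ is the solution of \eqref{ell} for the depth
$\vp^\alpha$ and the right side $\dv F$. A second use of Proposition~\ref{Lp}
gives $V\in W^{1,p}\subset C^\gamma(\Ob)$. By \eqref{I1},
$\partial_\tau U\in C^\gamma(\Ob)$.

Next consider $\curl U=-\alpha\chi/\vp^{\alpha+1}$. Near a boundary point,
$(s,y)=(x_i,\vp(x))$ are $C^3$ coordinates for $i=1$ or $i=2$. In these
coordinates $\chi(s,0)=0$ and $\partial_y\chi=y^\alpha G$, where
$G=V\cdot\partial x/\partial y\in C^\gamma$. Hence
\[
\frac{\chi(s,y)}{y^{\alpha+1}}=\int_0^1t^\alpha G(s,ty)\,dt
\]
is $C^\gamma$ up to $y=0$.

So $\partial_\tau U$, $\dv U$ and $\curl U$ are $C^\gamma$ in a closed collar of
$\partial\Omega$ on which $\tau\ne0$. By \eqref{I3}, so is $\nabla U$. Away from
$\partial\Omega$, apply the interior Schauder estimate to
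$\Delta\psi=\vp^\alpha\dv U+U\cdot\nabla\vp^\alpha$. This proves \eqref{A3}.

\subsection{The logarithmic estimates \eqref{A2} and \eqref{A4}}

Given $r>0$, choose $p=4+|\ln r|$. Then $r^{-2/p}\le e^2$, so \eqref{A1} gives
\begin{equation}\label{opt}
r^{-2/p}\|\nabla u\|_p\le C\|f\|_\infty(1+|\ln r|).
\end{equation}
With $r=|x-y|$, the inequalities of Morrey and H\"older give
\[
|u(x)-u(y)|\le Cr^{1/2}\|\nabla u\|_{L^4(\Omega\cap B_{Cr}(x))}
\le Cr^{1-2/p}\|\nabla u\|_p ,
\]
and \eqref{A2} follows from \eqref{opt}.

For $r\le1$, compare $\nabla u(x)$ with its mean over $\Omega\cap B_r(x)$, a set of
area at least $r^2/C$. By H\"older's inequality, \eqref{opt} and \eqref{A3},
\[
|\nabla u(x)|\le C\|f\|_\infty(1+|\ln r|)+C_\gamma r^\gamma N_\gamma(f).
\]
The choice $r^\gamma=1/(2+N_\gamma(f))$ gives \eqref{A4}.
Theorem~\ref{A} is proved.\qed

\section{Proof of Theorem~\ref{B}}\label{secB}

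Fix $T>0$, put $M=\|\omega_0\|_\infty$, and fix $\gamma\in(0,1)$ with
$b\in C^\gamma(\Ob)$. Let $\omega$ be Lipschitz with $|\omega|\le M$. Then
$\partial_\tau(b\omega)=\vp^\alpha\partial_\tau(c\omega)$, so
$N_\gamma(b\omega)\le C(M+\|\nabla\omega\|_\infty)$. By \eqref{A4} there is
$L>0$, depending only on $M$ and the lake, such that
\begin{equation}\label{log}
\|\nabla K(b\omega)\|_\infty\le L\ln(2+\|\nabla\omega\|_\infty).
\end{equation}

\emph{Existence.} Let $R(t)=(2+\|\nabla\omega_0\|_\infty)^{\exp(Lt)}$, so that
$(\ln R)'=L\ln R$. The set
\[
S=\bigl\{\omega\in C([0,T]\times\Ob):\ |\omega|\le M,\ \
2+\|\nabla\omega(t)\|_\infty\le R(t)\text{ for all }t\bigr\}
\]
is nonempty and closed under uniform convergence.

Let $\omega\in S$ and $u=K(b\omega)$. By \eqref{A1} and \eqref{A3}, $u(t)$ is
continuous in $C(\Ob)$ and bounded in $C^{1,\gamma}(\Ob)$. Hence
$u\in C([0,T];C^1(\Ob))$. Extend $u$ to a compactly supported field on the plane
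with the same regularity. Let $X(t,s,x)$ be its flow, with $X(s,s,x)=x$; it is
$C^1$ in all variables. The function $u\cdot\nabla\vp$ is Lipschitz and vanishes
on $\partial\Omega$, so $|u\cdot\nabla\vp|\le\kappa\vp$ on $[0,T]\times\Ob$ for some
$\kappa$. Therefore
\begin{equation}\label{stay}
\vp(X(t,s,x))\ge e^{-\kappa|t-s|}\vp(x)\qquad(x\in\Omega),
\end{equation}
and the flow preserves $\Omega$ and $\Ob$.

Define $\Lambda\omega(t,x)=\omega_0(X(0,t,x))$. This function lies in
$C^1([0,T]\times\Ob)$, is bounded by $M$, and solves
$(\partial_t+u\cdot\nabla)\Lambda\omega=0$ with datum $\omega_0$. By Gr\"onwall's
lemma and \eqref{log},
\[
2+\|\nabla\Lambda\omega(t)\|_\infty
\le R(0)\exp\int_0^t\|\nabla u\|_\infty\,ds
\le R(0)\exp\int_0^tL\ln R\,ds=R(t).
\]
So $\Lambda$ maps $S$ to itself. If $\omega'\in S$ has velocity $u'$, then
\[
(\partial_t+u\cdot\nabla)(\Lambda\omega-\Lambda\omega')
=(u'-u)\cdot\nabla\Lambda\omega' .
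\]
Integrating along the flow and using \eqref{A1}, we get
\[
\|(\Lambda\omega-\Lambda\omega')(t)\|_\infty
\le CR(T)\int_0^t\|(\omega-\omega')(s)\|_\infty\,ds .
\]
Thus $\Lambda$ is a contraction for the norm
$\sup_te^{-\lambda t}\|\omega(t)\|_\infty$ when $\lambda$ is large.

Its fixed point $\omega$ is $C^1$ on $[0,T]\times\Ob$, and $(u,\omega)$ solves
\eqref{vort}. Since $K:L^\infty\to W^{1,4}$ is linear and bounded,
\begin{equation}\label{reg}
u\in C^1([0,T];W^{1,4}(\Omega))\cap C([0,T];C^1(\Ob))\subset C^1([0,T]\times\Ob).
\end{equation}
The assertion on supports follows from \eqref{stay}.

\emph{The velocity equation.} Let $(u,\omega)$ be any $C^1$ solution of
\eqref{vort}. From $u\cdot\nabla u=\frac12\nabla|u|^2+(\curl u)u^\perp$ we get, in
distributions,
\[
\curl(\partial_tu+u\cdot\nabla u)=\partial_t(b\omega)+\dv(b\omega u)=0 .
\]
As $\Omega$ is simply connected, $u$ solves \eqref{lake}. For any $C^1$ solution of
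\eqref{lake}, $\nabla q$ is continuous on $\Ob$, so $q(t)\in C^1(\Ob)$.

\emph{Uniqueness.} It is now enough to consider a second $C^1$ solution $u'$ of
\eqref{lake} with $\curl u'(0)=b\omega_0$. Since $\Omega$ is simply connected,
$bu'(0)=\nabla^\perp\psi$ for some $\psi\in C^1(\Ob)$ vanishing on
$\partial\Omega$. This $\psi$ lies in $X_b$, so $u'(0)=K(b\omega_0)=u(0)$. The
difference $w=u'-u$ satisfies
\[
\partial_tw+u'\cdot\nabla w+w\cdot\nabla u+\nabla(q'-q)=0 .
\]
Multiplying by $bw$ and integrating gives
$\frac{d}{dt}\|w\|^2\le2\|\nabla u\|_\infty\|w\|^2$, so $w=0$. In particular, the
solutions for different $T$ agree and define a global solution.\qed

\section{Proof of Theorem~\ref{C}}\label{secC}

We use the orthogonality relation
\begin{equation}\label{orth}
(v,\nabla\zeta)=0\qquad(v\in H_b,\ \zeta\in H_b^1).
\end{equation}
For $\zeta\in C^\infty(\Ob)$ this is the definition of $H_b$, and such functions
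are dense in $H^1_b$ \cite[\S7]{Ku}. Taking $v=u$ and $\zeta=q+|u|^2/2$ shows that
$\|u(t)\|=\|u(0)\|$.

The last two terms of the equation in \eqref{weak} are bounded by
$\|v\|_{W^{1,4}}$ times an integrable function of $t$. By \eqref{reg} and piecewise
affine interpolation in time, we may therefore use $u(t)$ as a test function:
\[
(u^\mu(t),u(t))-(u_0^\mu,u(0))=\int_0^t\bigl[(u^\mu,\partial_tu)
-(u^\mu\cdot\nabla u^\mu,u)-\mu Q(u^\mu,u)\bigr]\,ds .
\]
Let $w=u^\mu-u$. Using \eqref{orth} with $\zeta=q$, $\zeta=u^\mu\cdot u$ and
$\zeta=|u|^2$, we find
\[
(u^\mu,\partial_tu)-(u^\mu\cdot\nabla u^\mu,u)
=-(u\cdot\nabla u,u^\mu)+(u^\mu\cdot\nabla u,u^\mu)=(w\cdot\nabla u,w).
\]
Now expand $\|w(t)\|^2$ and use \eqref{EI}:
\[
\|w(t)\|^2\le\|u_0^\mu-u(0)\|^2+2\int_0^t\|\nabla u\|_\infty\|w\|^2\,ds
+2\mu\int_0^t\bigl[Q(u^\mu,u)-Q(u^\mu,u^\mu)\bigr]\,ds .
\]
The form $Q$ is symmetric and nonnegative. So the last bracket is at most
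$\frac14Q(u,u)\le C_{T,\omega_0}(1+\eta\mu^{-\beta})$. For $\mu\le1$, Gr\"onwall's
lemma gives the theorem. For $\mu>1$ it follows from
$\|w(t)\|\le\|u^\mu_0-u(0)\|+2\|u(0)\|$.\qed

\medskip

Finally, we check that Theorem~\ref{C} contains \cite[Theorem 2.3]{AL}. If
$\curl u(0)\in C_c^1(\Omega)$, then $\omega_0=b^{-1}\curl u(0)\in C^1_c(\Omega)$. So
only \eqref{EI} has to be verified.

\begin{lem}\label{galerkin}
If $\alpha<1/2$, some weak solution satisfies \eqref{EI}. Hence so does the unique
weak solution considered in \cite{AL}.
\end{lem}

\begin{proof}
This is Hopf's Galerkin construction. By H\"older's inequality,
$H^1_b\subset W^{1,r}(\Omega)$ for $1\le r<2/(1+\alpha)$, and we can take $r>4/3$. So
$H^1_b$ embeds compactly in $L^s(\Omega)$ for some $s>4$, and
$\|v\|_{L^4_b}\le C\|v\|^{1-\theta}\|v\|_{H^1_b}^\theta$ for some $\theta\in(0,1)$. By
\eqref{orth} and density, $(v\cdot\nabla v',v'')=-(v\cdot\nabla v'',v')$ on $V_b$.
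Since $b$ is an $A_2$ weight, Korn's inequality
$\|v\|_{H^1_b}\le C(\|v\|+\|Dv\|)$ holds \cite[\S5]{DRS}.

Solve \eqref{weak} in increasing finite-dimensional subspaces whose union $E$ is
dense in $V_b$. The solutions $v_j$ satisfy \eqref{EI}. So they are bounded in
$L^\infty_tL^2_b$, in $L^2_tH^1_b$ and in $L_t^{2/\theta}L^4_b$. For $v\in E$ we have
$|(v_j\cdot\nabla v_j,v)|\le\|v_j\|_{L^4_b}^2\|\nabla v\|$, so the functions
$t\mapsto(v_j(t),v)$ are equicontinuous. A subsequence therefore converges weakly
in $L^2_b$, uniformly in $t$, and weakly in $L^2_tH^1_b$. By the compact embedding it
converges strongly in $L^2_tL^4_b$. The limit is a weak solution, and \eqref{EI}
passes to the limit by lower semicontinuity.
\end{proof}

\end{document}
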